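\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title[A short proof of the $L^2$-Dolbeault resolution]{A short proof of the $L^2$-Dolbeault resolution of the multiplier $S$-sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

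\begin{abstract}
We give a short proof of the theorem of Shentu and Zhao that the multiplier $S$-sheaf of a polarized variation of Hodge structure is resolved by locally square integrable $(n,q)$-forms. The analytic input is Nakano's inequality for compactly supported smooth forms and interior elliptic regularity. No complete metric, density lemma, weak limit or regularization of singular weights on manifolds is used. The original proof tacitly requires the base metric to be locally quasi-isometric to a K\"ahler metric. We show that this condition is superfluous in degrees $0$ and $1$, and that without it the theorem is false in degree $2$.
\end{abstract}

\maketitle

\section{Introduction}
Saito's $S$-sheaf \cite{Saito1991}, the lowest Hodge piece of a pure Hodge module, plays the role of a canonical sheaf with coefficients in a variation of Hodge structure. Shentu and Zhao \cite{SZ2021} combined it with a plurisubharmonic (psh) weight and resolved the resulting sheaf by $L^2$ forms, which led them to analytic proofs of several vanishing theorems. The aim of this note is to obtain their resolution directly from Nakano's inequality.

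We fix the following data.
\begin{itemize}
\item A reduced irreducible complex space $X$ of dimension $n$, a dense Zariski open subset $X^o$ of $X$ contained in $X_{\rm reg}$, and a hermitian metric $ds^2$ on $X^o$ with fundamental form $\omega$.
\item An $\bR$-polarized variation of Hodge structure $\bV=(\cV,\nabla,\cF^\bullet,h_\bV)$ on $X^o$, where $h_\bV$ is the Hodge metric. The smallest nonzero step of $\cF^\bullet$ is denoted by $S(\bV)$.
\item A holomorphic vector bundle $E$ on $X$ with a metric $h_\varphi=e^{-\varphi}h_0$, where $h_0$ is smooth and $\varphi$ is quasi-psh on $X$.
\end{itemize}
For $U\subset X$ open, we call a form on $U\cap X^o$ \emph{locally $L^2$} if it is square integrable near each point of $U$, including the points outside $X^o$. The \emph{multiplier $S$-sheaf} $S(IC_X(\bV),\varphi)$ is the sheaf on $X$ of holomorphic $S(\bV)$-valued $n$-forms that are locally $L^2$ for $\omega$ and $e^{-\varphi}h_\bV$. We write
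$$\sD^{n,q}=\sD^{n,q}_{X,ds^2}(S(\bV)\otimes E,h_\bV\otimes h_\varphi)$$
for the sheaf on $X$ of measurable $S(\bV)\otimes E$-valued $(n,q)$-forms $\alpha$ for which both $\alpha$ and $\dbar\alpha$ are locally $L^2$. Here $\dbar$ acts on distributions on $X^o$. Requiring square integrability over all of $X^o$ instead, one gets a complex whose cohomology is denoted by $H^{n,q}_{(2),\max}$.

Consider two conditions on the metric.
\begin{enumerate}
\item[(A)] Each point of $X$ has a neighborhood $U$ such that $\ii\ddbar\lambda\lesssim\omega\lesssim\ii\ddbar\Phi$ on $U\cap X^o$, for some strictly psh $\lambda\in C^2(U)$ and some bounded psh $\Phi\in C^2(U\cap X^o)$.
\item[(K)] Each point of $X$ has a neighborhood $U$ such that $\omega\sim\omega'$ on $U\cap X^o$, for some K\"ahler form $\omega'$ on $U\cap X^o$.
\end{enumerate}

\begin{thm}[=Theorem \ref{thm_resolution}]\label{thm_main}
Assume {\rm (A)} and {\rm (K)}. Then
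\begin{align}\label{align_complex}
0\to S(IC_X(\bV),\varphi)\otimes E\to\sD^{n,0}\stackrel{\dbar}{\to}\sD^{n,1}\stackrel{\dbar}{\to}\cdots\stackrel{\dbar}{\to}\sD^{n,n}\to0
\end{align}
is a resolution by fine sheaves. For compact $X$ and every $q$, it induces an isomorphism
\begin{align}\label{align_iso}
H^q(X,S(IC_X(\bV),\varphi)\otimes E)\simeq H^{n,q}_{(2),\max}(X^o,S(\bV)\otimes E;ds^2,h_\bV\otimes h_\varphi).
\end{align}
Under {\rm (A)} alone, both conclusions hold in degrees $q\leq1$.
\end{thm}

For trivial $\bV$ and a metric that is hermitian on all of $X$, this goes back to the work of Pardon--Stern \cite{PS1991} and Ruppenthal \cite{Ruppenthal2014} on MacPherson's conjecture. Singular weights are treated in that setting by Shentu--Zhao \cite{SZ2020} and, more recently, by Watanabe \cite{Watanabe2026}.

\subsection{The K\"ahler condition}
In \cite[Theorem 1.1]{SZ2021} only (A) is listed as a hypothesis. The proof there, however, applies to $\omega$ an $L^2$ estimate for K\"ahler forms \cite[Theorem 3.3]{SZ2021}, and so it uses (K). This condition is explicit in the earlier paper \cite[Theorem 1.3]{SZ2020}. It holds in all the applications made in \cite{SZ2021}, where the metric is either K\"ahler on $X^o$ or locally quasi-isometric to the Euclidean metric of an embedding of $X$. It cannot be dropped, because the statement without it is false.

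\begin{prop}[=Proposition \ref{prop_example}]
Let $X=\bP^2$, let $X^o$ be the complement of a point, and let $\bV$ and $(E,h_\varphi)$ be trivial of rank one. There is a smooth hermitian metric on $X^o$ satisfying {\rm (A)} for which the exactness of \eqref{align_complex} and the isomorphism \eqref{align_iso} both fail in degree $2$.
\end{prop}

Apart from this correction, Theorem \ref{thm_main} has the full generality of \cite[Theorem 1.1]{SZ2021}. Nothing is assumed about the singularities of $X$ or $\varphi$, the monodromy of $\bV$, or the completeness of $ds^2$.

\subsection{Comparison with earlier proofs}
The difficulty in Theorem \ref{thm_main} is to solve $\dbar\beta=\alpha$ on $U\cap X^o$, where the metric may be incomplete and the weight singular. In \cite{SZ2020,SZ2021} this is done by quoting the existence of a complete K\"ahler metric \cite{Grauert1956} and Demailly's theorem \cite[Th\'eor\`eme 5.1]{Demailly1982}. The latter rests on the Andreotti--Vesentini density lemma \cite{AV1965}, on the regularization of psh functions on K\"ahler manifolds with a small loss of positivity \cite[Th\'eor\`eme 9.1]{Demailly1982}, and on weak limits of solutions of approximate problems. The estimates of \cite{Watanabe2026} also come from Demailly's approximation theory.

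We solve no approximate problem. By duality it is enough to prove
\begin{align}\label{align_goal}
\Big|\int\alpha\wedge\eta\Big|\leq\|\alpha\|\,\|\dbar\eta\|
\end{align}
for one compactly supported smooth form $\eta$ at a time. The left side does not involve the metrics, so we may perturb them and pass to the limit in an inequality between numbers. On any K\"ahler manifold, Nakano's inequality gives \eqref{align_goal} up to an error caused by a cut-off function (Lemma \ref{lem_error}). If $U$ lies in the unit ball and $U\setminus X^o=\{f=0\}$, then the bounded psh functions $|f|^{2/j}$ and $|z|^{2j}$ provide both the cut-off and a perturbation that removes the error (Lemma \ref{lem_cutoff}). The singular weight is defined on the ambient ball, where convolution smooths it with no loss of positivity.

The resulting existence statement, Theorem \ref{thm_existence}, is a special case of Demailly's theorem. What is offered here is the shorter route to it, and the individual ideas have well-known sources. Duality and projection onto the closed forms are H\"ormander's \cite{Hormander1965}. Elliptic regularity followed by a cut-off is familiar from proofs of essential self-adjointness, as in \cite{Strichartz1983}. Enlarging the metric for $(n,q)$-forms is a device of \cite{Demailly1982}, and gradients are controlled by complex Hessians in \cite{DF1983}. For complete K\"ahler domains in $\bC^n$, Chen--Wu--Wang \cite{CWW2014} and Chen \cite{Chen2014} already handle singular weights without Demailly's regularization. The twist by $e^{-C\Phi}$ in \S\ref{section_resolution} is taken from \cite{SZ2020,SZ2021}. That degree one needs no K\"ahler hypothesis is also observed in \cite{Watanabe2026}.

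\begin{rmk}
It is proved in \cite[\S4]{SZ2021} that $S(IC_X(\bV),\varphi)$ is coherent and that $S(IC_X(\bV),0)$ is Saito's sheaf. These are separate results, which enter neither the statement nor the proof of Theorem \ref{thm_main}.
\end{rmk}

\noindent{\bf Conventions and Notations:}
\begin{itemize}
\item Complex spaces are Hausdorff and countable at infinity. As in \cite{SZ2021}, smooth, psh and strictly psh functions on $X$ are locally restrictions of such functions under an embedding into an open subset of $\bC^N$. The choice of embedding is immaterial. A quasi-psh function is locally the sum of a smooth and a psh function.
\item $a\lesssim b$ means $a\leq Cb$ for a constant $C>0$, and $a\sim b$ means $a\lesssim b\lesssim a$.
\item Curvature inequalities are meant in the sense of Nakano.
\item If $\omega=\ii\sum dz_k\wedge d\bar z_k$ at a point, the $dz_k$ are orthonormal there. Dual bundles carry dual metrics. In weighted integrals, $0\cdot\infty=0$.
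\item A \emph{test form} is a smooth form with compact support. The symbol $\dbar^*$ always denotes the formal adjoint.
\end{itemize}

\section{Preliminaries}
\subsection{Curvature of the lowest Hodge piece}
The only fact needed from Hodge theory is a case of Griffiths' curvature formula (see \cite[Lemma 7.18]{Schmid1973}). We recall its proof.

\begin{lem}\label{lem_curvature}
$\ii\Theta_{h_\bV}(S(\bV))\geq0$.
\end{lem}
\begin{proof}
Write $h=h_\bV$, and let $\cV=\bigoplus_{r\leq p}\cH^r$ be the Hodge decomposition, with $\cH^p=S(\bV)$. The polarization gives a flat hermitian form $H$ for which this sum is orthogonal and $H=(-1)^{p-r}h$ on $\cH^r$. Since $S(\bV)$ is a holomorphic subbundle, Griffiths transversality gives $\nabla s=Ds+\theta s$ for its smooth sections $s$. Here $D$ is a connection on $\cH^p$ and $\theta=\sum\theta_kdz_k$ with $\theta_k:\cH^p\to\cH^{p-1}$. The connection $D$ preserves $h$ and has $(0,1)$-part $\dbar$, so it is the Chern connection. Applying $d$ to the identity $h(Ds,t)=H(\nabla s,t)$, for sections $s,t$ of $\cH^p$, we get
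$$h(\Theta s,t)-h(Ds,Dt)=-H(\nabla s,\nabla t)=-h(Ds,Dt)+h(\theta s,\theta t).$$
Thus $\Theta=\sum\Theta_{k\bar l}\,dz_k\wedge d\bar z_l$ satisfies $\sum_{k,l}h(\Theta_{k\bar l}s_k,s_l)=|\sum_k\theta_ks_k|_h^2\geq0$.
\end{proof}

\subsection{Forms of type $(n,q)$}
Let $(M,\omega)$ be a hermitian manifold of dimension $n$ and $(F,h)$ a holomorphic vector bundle with a smooth hermitian metric. We use four standard facts, for which see \cite[Chapters VI--VIII]{DemaillyBook}. None of them requires completeness.

First, the Hodge star $\#$, defined by $u\wedge\#v=\langle u,v\rangle\vol_\omega$, is a conjugate-linear pointwise isometry from $F$-valued $(n,q)$-forms onto $F^*$-valued $(0,n-q)$-forms, and
\begin{align}\label{align_star}
\#\dbar^*v=\pm\dbar\#v.
\end{align}

Second, put $P=\dbar+\dbar^*$. For a smooth real function $\chi$ one has $[P,\chi]=e-e^*$, where $e=\dbar\chi\wedge\cdot$. Since $e^2=0$ and $ee^*+e^*e=|\dbar\chi|^2$,
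\begin{align}\label{align_symbol}
|P(\chi u)-\chi Pu|=|\dbar\chi|\,|u|.
\end{align}
In particular $P$ is elliptic, so a distribution $u$ is smooth whenever $Pu$ is smooth.

Third, for an $F$-valued $(n,q)$-form $u$ and a hermitian form $\omega'\geq\omega$,
\begin{align}\label{align_monotone}
|u|^2_{\omega',h}\vol_{\omega'}\leq|u|^2_{\omega,h}\vol_\omega,\quad\text{with equality if }q=0.
\end{align}
Indeed, diagonalize $\omega'$ with respect to $\omega$, with eigenvalues $\mu_k\geq1$. Passing to $\omega'$ divides the contribution of $dz_1\wedge\cdots\wedge dz_n\wedge d\bar z_J$ by $\prod_{k\in J}\mu_k$.

Fourth, if $\omega$ is K\"ahler and $\ii\Theta_h(F)\geq\omega\otimes\Id_F$, then Nakano's inequality \cite[Chapter VII, \S\S1, 2, 7]{DemaillyBook} states that $q\|u\|^2\leq\|\dbar u\|^2+\|\dbar^*u\|^2$ for $F$-valued test forms $u$ of type $(n,q)$. Hence
\begin{align}\label{align_Nakano}
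\|u\|\leq\|Pu\|\quad\text{for test forms $u$ of type $(n,q)$, }q\geq1.
\end{align}

\section{$L^2$-estimate on a Zariski open subset}
\subsection{An inequality on arbitrary K\"ahler manifolds}
\begin{lem}\label{lem_error}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$ and $(F,h)$ a holomorphic vector bundle with a smooth metric such that $\ii\Theta_h(F)\geq\omega\otimes\Id_F$. Let $\alpha$ be a $\dbar$-closed square integrable $F$-valued $(n,q)$-form, $q\geq1$. Then
$$\Big|\int_M\alpha\wedge\eta\Big|\leq\|\alpha\|\,\|\dbar\eta\|+\Big(\sup|\dbar\chi|\,\|\alpha\|+\|(1-\chi)\alpha\|\Big)\|\eta\|$$
for every $F^*$-valued test form $\eta$ of type $(0,n-q)$ and every $\chi\in C_c^\infty(M,[0,1])$.
\end{lem}
\begin{proof}
Write $\eta=\#v$. The $\dbar$-closed $L^2$ forms of type $(n,q)$ make up a closed subspace of $L^2$. Let $w$ be the orthogonal projection of $v$ onto it. Then $\|w\|\leq\|\eta\|$ and
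$$\int_M\alpha\wedge\eta=(\alpha,v)=(\alpha,w)=(\alpha,\chi w)+((1-\chi)\alpha,w).$$
Since $v-w$ is orthogonal to $\dbar g$ for every test form $g$, we have $\dbar^*w=\dbar^*v$ as distributions. Thus $Pw=\dbar^*v$, so $w$ is smooth and $\chi w$ is a test form. By \eqref{align_Nakano}, \eqref{align_symbol} and \eqref{align_star},
$$\|\chi w\|\leq\|P(\chi w)\|\leq\|\dbar^*v\|+\sup|\dbar\chi|\,\|w\|\leq\|\dbar\eta\|+\sup|\dbar\chi|\,\|\eta\|.$$
The Cauchy--Schwarz inequality now gives the claim.
\end{proof}

\subsection{Cut-off functions}\label{section_cutoff}
For the rest of this section, $U$ is a closed analytic subset of the open unit ball $B\subset\bC^N$ and $f:U\to\bC^m$ is a holomorphic map with $|f|\leq1$. We assume that $M:=U\setminus\{f=0\}$ is a manifold of dimension $n$.

\begin{lem}\label{lem_cutoff}
There are $\chi_j\in C_c^\infty(M,[0,1])$ and $\rho_j\in C^\infty(M,[-4,4])$, $j\geq1$, such that $\chi_j\to1$ pointwise, $\rho_j\to0$ in $C^2$ on compact subsets of $M$, and
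$$\ii\partial\chi_j\wedge\dbar\chi_j\leq\ii\ddbar\rho_j.$$
\end{lem}
\begin{proof}
The functions $a_j=|f|^{2/j}$ and $b_j=|z|^{2j}$ are smooth and psh on $M$, with values in $[0,1]$. Moreover $a_j\to1$ and $b_j\to0$ in $C^2$ on compact subsets. Choose a smooth $\kappa:\bR\to[0,1]$ with $\kappa=0$ on $(-\infty,\frac14]$, $\kappa(1)=1$ and $|\kappa'|\leq2$. Set
$$\chi_j=\kappa(a_j-b_j),\qquad\rho_j=4(a_j^2+b_j^2-1).$$
The support of $\chi_j$ lies in $\{a_j\geq\frac14,\ b_j\leq\frac34\}$, which is a compact subset of $M$. A smooth psh function $a\geq0$ satisfies $\ii\ddbar a^2\geq2\ii\partial a\wedge\dbar a$. Therefore
\[\ii\partial\chi_j\wedge\dbar\chi_j\leq8\ii\big(\partial a_j\wedge\dbar a_j+\partial b_j\wedge\dbar b_j\big)\leq\ii\ddbar\rho_j.\qedhere\]
\end{proof}

\subsection{Solving the $\dbar$-equation}
\begin{thm}\label{thm_existence}
Let $\omega$ be any K\"ahler form on $M$, and $(F,h)$ a holomorphic vector bundle on $M$ with a smooth metric such that $\ii\Theta_h(F)\geq\omega\otimes\Id_F$. Let $\psi$ be psh on a neighborhood of $\overline B$. If $\alpha$ is a $\dbar$-closed $F$-valued $(n,q)$-form with $q\geq1$ and $\|e^{-\psi/2}\alpha\|<\infty$, then $\alpha=\dbar\beta$ for some $(n,q-1)$-form $\beta$ with $\|e^{-\psi/2}\beta\|\leq\|e^{-\psi/2}\alpha\|$.
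\end{thm}
\begin{proof}
As $\psi$ is bounded above on $B$, the form $\alpha$ is square integrable. We claim that every $F^*$-valued test form $\eta$ of type $(0,n-q)$ satisfies
\begin{align}\label{align_dual}
\Big|\int_M\alpha\wedge\eta\Big|\leq\|e^{-\psi/2}\alpha\|\,\|e^{\psi/2}\dbar\eta\|.
\end{align}

{\bf Case I: $\psi=0$.} Fix $t>0$ and put
$$\omega_j=\omega+t\ii\ddbar\rho_j,\qquad h_j=e^{-t\rho_j}h.$$
By Lemma \ref{lem_cutoff}, $\omega_j\geq\omega$ is a K\"ahler form and $|\dbar\chi_j|_{\omega_j}\leq t^{-1/2}$. Also $\ii\Theta_{h_j}(F)\geq\omega_j\otimes\Id_F$. So Lemma \ref{lem_error} applies to the norms $\|\cdot\|_j$ defined by $\omega_j$ and $h_j$:
$$\Big|\int_M\alpha\wedge\eta\Big|\leq\|\alpha\|_j\|\dbar\eta\|_j+\Big(t^{-1/2}\|\alpha\|_j+\|(1-\chi_j)\alpha\|_j\Big)\|\eta\|_j.$$
Here $\|\alpha\|_j$ is finite, because \eqref{align_monotone} gives
$$|\alpha|^2_{\omega_j,h_j}\vol_{\omega_j}\leq e^{4t}|\alpha|^2_{\omega,h}\vol_\omega.$$
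As $j\to\infty$, the pair $(\omega_j,h_j)$ tends to $(\omega,h)$ uniformly on compact sets. Hence $\|\eta\|_j\to\|\eta\|$ and $\|\dbar\eta\|_j\to\|\dbar\eta\|$. By dominated convergence, $\|\alpha\|_j\to\|\alpha\|$ and $\|(1-\chi_j)\alpha\|_j\to0$. We obtain
$$\Big|\int_M\alpha\wedge\eta\Big|\leq\|\alpha\|\,\|\dbar\eta\|+t^{-1/2}\|\alpha\|\,\|\eta\|,$$
and \eqref{align_dual} follows as $t\to\infty$.

{\bf Case II: general $\psi$.} Convolution in $\bC^N$ gives smooth psh functions $\psi_k$ on $B$ decreasing to $\psi$. (If $\psi\equiv-\infty$ on $B$, take $\psi_k=-k$.) Case I applies to the metric $e^{-\psi_k}h$ and yields
$$\Big|\int_M\alpha\wedge\eta\Big|\leq\|e^{-\psi_k/2}\alpha\|\,\|e^{\psi_k/2}\dbar\eta\|\leq\|e^{-\psi/2}\alpha\|\,\|e^{\psi_k/2}\dbar\eta\|.$$
Since $\eta$ has compact support, dominated convergence gives \eqref{align_dual}.

By \eqref{align_dual}, the rule $e^{\psi/2}\dbar\eta\mapsto(-1)^{n+q}\int_M\alpha\wedge\eta$ is a well-defined linear functional of norm at most $\|e^{-\psi/2}\alpha\|$ on a subspace of the $F^*$-valued $L^2$ forms of type $(0,n-q+1)$. The Riesz representation theorem, combined with $\#$, provides an $F$-valued $(n,q-1)$-form $\gamma$ with $\|\gamma\|\leq\|e^{-\psi/2}\alpha\|$ and
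$$\int_Me^{\psi/2}\gamma\wedge\dbar\eta=(-1)^{n+q}\int_M\alpha\wedge\eta\quad\text{for all }\eta.$$
This says that $\beta=e^{\psi/2}\gamma$ solves $\dbar\beta=\alpha$ in the sense of distributions.
\end{proof}

\section{Resolution of the multiplier $S$-sheaf}\label{section_resolution}
We return to the notation of the introduction.

\begin{thm}\label{thm_resolution}
Assume {\rm (A)}. Then the sheaves $\sD^{n,q}$ are fine, and the kernel of $\dbar$ on $\sD^{n,0}$ is $S(IC_X(\bV),\varphi)\otimes E$. If $q\leq1$ or if {\rm (K)} holds, then \eqref{align_complex} is exact at $\sD^{n,q}$, and \eqref{align_iso} holds in degree $q$ when $X$ is compact.
\end{thm}
\begin{proof}
Fix $x\in X$. Embed a neighborhood of $x$ in $\bC^N$, intersect it with a small ball centered at $x$, and rescale. This produces arbitrarily small neighborhoods $U\subset B$ of $x$ with the following properties.
\begin{itemize}
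\item $M=U\cap X^o$ is of the form considered in \S\ref{section_cutoff}. (If $x\in X^o$, take $f=1$.)
\item $e^{-\varphi}\sim e^{-\psi}$ on $U$, where $\psi$ is psh near $\overline B$.
\item $E|_U$ has a holomorphic frame in which $h_0$ is quasi-isometric to the standard metric.
\item The inequalities in (A), and in (K) if it is assumed, hold on $M$.
\end{itemize}
Using the frame, we identify a $\dbar$-closed locally $L^2$ form with values in $S(\bV)\otimes E$ with a tuple of $\dbar$-closed $S(\bV)$-valued forms that are locally $L^2$ for $e^{-\varphi}h_\bV$. A $\dbar$-closed $(n,0)$-form is holomorphic, so this identifies the kernel on $\sD^{n,0}$. It also reduces exactness to the case where $E$ is trivial of rank one.

{\bf Exactness.} Let $q\geq1$ and let $\alpha\in\sD^{n,q}_x$ be $\dbar$-closed. Choose $U$ so small that $\alpha$ is defined, closed and square integrable on $M$. We may take $\Phi$ to be smooth. Indeed, $\ii\ddbar\Phi$ is continuous and positive definite, and $C^\infty(M)$ is dense in $C^2(M)$ for the strong topology \cite[Chapter 2, Theorem 2.6]{Hirsch1976}. So there is a smooth $\Phi'$ with $|\Phi'-\Phi|\leq1$ and $\ii\ddbar\Phi'\geq\frac12\ii\ddbar\Phi$.

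If (K) holds, let $\omega'$ be the K\"ahler form it provides. Otherwise $q=1$, and we put $\omega'=\ii\ddbar\Phi$. In both cases
$$\omega\lesssim\omega'\leq C\ii\ddbar\Phi$$
for some $C>0$. Set $h=e^{-C\Phi}h_\bV$. Then $h\sim h_\bV$ because $\Phi$ is bounded, and $\ii\Theta_h(S(\bV))\geq\omega'\otimes\Id$ by Lemma \ref{lem_curvature}. By \eqref{align_monotone}, $\alpha$ is square integrable for $\omega'$ and $e^{-\psi}h$. Theorem \ref{thm_existence} gives a solution of $\dbar\beta=\alpha$ which is square integrable for the same metrics. It is square integrable for $\omega$ as well, since either $\omega\sim\omega'$ or $\beta$ has type $(n,0)$. Thus $\beta\in\sD^{n,q-1}_x$.

{\bf Cohomology.} Let $g$ be a smooth function on $X$. Near $x$ we have $\ii\ddbar|z|^2\lesssim\ii\ddbar\lambda\lesssim\omega$, so $|\dbar g|_\omega$ is bounded there. By the Leibniz rule, multiplication by $g$ preserves $\sD^{n,q}$. Smooth partitions of unity therefore act on $\sD^{n,q}$, and this sheaf is fine. Consequently, if \eqref{align_complex} is exact in degrees $\leq q$, then $H^q(X,S(IC_X(\bV),\varphi)\otimes E)$ is the $q$-th cohomology of $\Gamma(X,\sD^{n,\bullet})$. When $X$ is compact, a form is locally $L^2$ exactly when it is square integrable on $X^o$. This gives \eqref{align_iso}.
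\end{proof}

\section{A non-K\"ahler counterexample}
This section is not needed for the proof of Theorem \ref{thm_main}. It shows that (A) alone is not enough in degree $2$. Let $X=\bP^2$, let $0$ be the origin of an affine chart $\bC^2$, and let $X^o=X\setminus\{0\}$. Take $\bV$ and $(E,h_0)$ trivial of rank one, and $\varphi=0$. By Hartogs' theorem and \eqref{align_monotone}, $S(IC_X(\bV),0)$ is the canonical sheaf $K_X$. So for $q=2$ the left side of \eqref{align_iso} is $\bC$.

\begin{prop}\label{prop_example}
There is a smooth hermitian metric on $X^o$ satisfying {\rm (A)} such that $\dbar:\sD^{2,1}\to\sD^{2,2}$ is not surjective at $0$ and $H^{2,2}_{(2),\max}(X^o)$ is infinite dimensional.
\end{prop}
\begin{proof}
Let $\omega_0$ be a smooth hermitian form on $X$ equal to $\ii\ddbar|z|^2$ on the unit ball. Put $r_k=5^{-k}$ for $k\geq1$. The shells $A_k=\{r_k<|z|<4r_k\}$ are pairwise disjoint. Choose smooth functions $\sigma,\tau:\bR\to[0,1]$ such that $\sigma\not\equiv0$ is supported in $(2,3)$, while $\tau$ is supported in $(1,4)$ and equals $1$ on $[2,3]$. Set
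$$\sigma_k=\sigma(|z|/r_k),\qquad\tau_k=\tau(|z|/r_k),\qquad g=1+\sum_kr_k^{-3/2}\sigma_k,\qquad\omega=g\,\omega_0.$$
On the punctured unit ball,
$$\ii\ddbar|z|^2\leq\omega\lesssim|z|^{-3/2}\omega_0\leq16\ii\ddbar|z|^{1/2}.$$
Hence (A) holds at $0$, with $\lambda=|z|^2$ and $\Phi=|z|^{1/2}$. It holds at the other points because $\omega$ is smooth there.

For a bounded sequence $c=(c_k)$ consider the $(2,2)$-form
$$\alpha_c=\sum_kc_kr_k^{-3}\sigma_k\,\omega_0^2,$$
which is $\dbar$-closed for degree reasons. On $A_k$ we have $g\geq r_k^{-3/2}\sigma_k$, so
$$|\alpha_c|^2_\omega\vol_\omega=g^{-2}|\alpha_c|^2_{\omega_0}\vol_{\omega_0}\lesssim r_k^{-3}\vol_{\omega_0}.$$
The Euclidean volume of $A_k$ is a constant times $r_k^4$. Therefore $\|\alpha_c\|^2_\omega\lesssim\sum_kr_k<\infty$.

Suppose that $\alpha_c=\dbar\beta$ on a punctured neighborhood of $0$, with $\beta$ square integrable for $\omega$. Since $g=1$ on the support of $\dbar\tau_k$, scaling shows that $\|\dbar\tau_k\|_\omega$ is a constant times $r_k$. Since $\tau_k=1$ on the support of $\sigma_k$, the integral $\int\tau_k\alpha_c$ is a positive constant times $c_kr_k$. For large $k$ we get
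$$|c_k|\,r_k\lesssim\Big|\int\tau_k\alpha_c\Big|=\Big|\int\beta\wedge\dbar\tau_k\Big|\lesssim r_k\|\beta\|_{L^2(A_k,\omega)}.$$
The shells are disjoint, so $\|\beta\|_{L^2(A_k,\omega)}\to0$, and hence $c_k\to0$.

In particular the germ of $\alpha_{(1,1,\dots)}$ at $0$ is not exact. Moreover, the kernel of the linear map $\ell^\infty\to H^{2,2}_{(2),\max}(X^o)$, $c\mapsto[\alpha_c]$, consists of sequences tending to zero. It has infinite codimension, so the target is infinite dimensional.
\end{proof}

\end{document}
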